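\documentclass[preprint,prl,aps]{revtex4-2}
\usepackage{amsmath}
\begin{document}

\title{Saturation of Parametrically Excited Edge Waves in the Quantum Hall Effect}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We study the nonlinear stage of the parametric instability of edge modes in a driven Hall bar. For the averaged equations of motion, with all harmonics retained, we prove that the growth saturates for both screened and Coulomb interactions. In a screened bar generic weak seeds evolve into a single steady wave. This wave has no secondary instability, and no detuning or initial condition can sustain a larger one. At strong pumping its shape and the absorbed power are obtained in closed form and are independent of the damping.
\end{abstract}

\pacs{73.43.Lp, 71.10.Pm}

\maketitle

Every parametric instability is eventually arrested by a nonlinear process, and this process decides what an experiment will see. When the spectrum is strongly dispersive, as it is for spin waves, the growth typically stops because the resonant modes push each other out of phase with the pump \cite{Lvov}. A sound-like spectrum poses a different problem, since all the harmonics of the growing wave are resonant as well. The gapless edge modes of the quantum Hall effect have such a spectrum \cite{Wen,Volkov} and are known to be nonlinear \cite{Zhitenev}. Orgad and Levit showed that an alternating current, superposed on a constant one, creates these modes in pairs when the edges of a Hall bar interact \cite{OL}. They found exponential growth above a threshold and left its limitation open. The same instability was later found in other driven Luttinger liquids \cite{Kagan,Bukov}, and the quadratic problem has been solved exactly \cite{Fazzini}. Bukov and Heyl argued that band curvature should cut off the growth and lead to shocks, but did not calculate the resulting state \cite{Bukov}. The recent studies of saturation known to us treat Kerr-type nonlinearities \cite{Kerr}, or rely on simulations and few-mode truncations \cite{Manna}. In the latter work, on a driven condensate, the saturated pattern loses its stability a few percent above threshold. In this letter we determine the saturated state of a screened Hall bar without truncating the harmonics, and show that it remains an attractor arbitrarily far above threshold. We also prove saturation for the unscreened bar of Ref.~\cite{OL}.

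We consider a bar of width $W$ occupying $0<y<L$, at a filling factor $\nu$ for which each edge carries one branch. Until the last part of the letter we assume that the interactions are screened by a gate, at a distance comparable to $W$ and small compared with the wavelength. They are then local, and the Hamiltonian is
\begin{equation}
\label{ham}
H=\frac{2\pi\hbar}{\nu}\int dy\Big\{\sum_{i=L,R}\Big[\tfrac12(c_i+\Delta v_i\sin\Omega t)\rho_i^2+\tfrac16 b_i\rho_i^3\Big]+c_\perp\rho_L\rho_R\Big\}\;.
\end{equation}
Here $\rho_i$ is the deviation of an edge density from its uniform value $\bar\rho_i$. The velocities $c_i$ include the intra-edge interaction, and $c_\perp$ couples the edges. The quadratic part, with its spatially uniform modulation, is the screened version of the model of Ref.~\cite{OL}. The cubic terms are required by the pumping mechanism itself: $b_i=\partial c_i/\partial\bar\rho_i$, and a drive which changes $\bar\rho_i$ by $\delta\bar\rho_i\sin\Omega t$ produces $\Delta v_i=b_i\,\delta\bar\rho_i$. Since the excited modes are highly occupied we use the classical equations $\partial_t\rho_{R,L}=\mp(\nu/2\pi\hbar)\,\partial_y\,\delta H/\delta\rho_{R,L}$.

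These equations keep their form in the variables $\rho_{1,2}=\rho_{R,L}\cosh\theta+\rho_{L,R}\sinh\theta$. For $\tanh2\theta=2c_\perp/(c_L+c_R)$ the integrand of (\ref{ham}) becomes
\begin{equation}
\label{diag}
\sum_{j=1,2}\Big(\tfrac12v_j\rho_j^2+\tfrac16\beta_j\rho_j^3\Big)+\mu\sin\Omega t\,\rho_1\rho_2+\dots\;,
\end{equation}
where the dots stand for terms in $\rho_j^2\sin\Omega t$, $\rho_1^2\rho_2$ and $\rho_1\rho_2^2$, and
\begin{gather}
\nonumber
v_{1,2}=\pm\tfrac12(c_R-c_L)+\sqrt{\tfrac14(c_L+c_R)^2-c_\perp^2}\;,\\
\beta_{1,2}=b_{R,L}\cosh^3\theta-b_{L,R}\sinh^3\theta\;,\qquad
\mu=-\tfrac12(\Delta v_L+\Delta v_R)\sinh2\theta\;.
\end{gather}
We take $v_j>0$ and $\beta_j\ne0$. The resonant wave number is $k=\Omega/(v_1+v_2)$, and $\Delta=k|\mu|$ is the pumping amplitude of Ref.~\cite{OL}.

Measured decay rates of edge magnetoplasmons are well described by a constant plus a term quadratic in the frequency \cite{Kumada}. We therefore write the energy damping rate of the $n$th harmonic as $\Gamma_j(nk)=2(\gamma_j+D_jn^2)$, with $\gamma_j\ge0$ and $D_j>0$, and put $\kappa_j=\gamma_j+D_j$. The contacts at $y=0,L$ are assumed to absorb the waves that reach them and to emit none.

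We regard $\Delta v_i/v_j$, $b_i\rho_i/v_j$, $\Gamma_j/\Omega$ and $1/kL$ as small quantities and set $\rho_j=f_j(x_j;y,t)$, with the phases $x_{1,2}=k(y\mp v_{1,2}t)$. The functions $f_j$ are $2\pi$-periodic in the phase, have zero mean, and vary slowly with $y$ and $t$. Since $\Omega t=x_2-x_1$, secular terms are removed by averaging the equation for $f_j$ over the phase of the other branch $j'$. The terms omitted from (\ref{diag}) average to zero. After an integration by parts the pump contributes $(k\mu/2\pi)\int_0^{2\pi}\cos(x_j-x')f_{j'}(x')dx'$ to $\partial_tf_j$. We define $u_1(x)=k\beta_1f_1(x)$ and $u_2(x)=-k\beta_2f_2(x+x_0)$, choosing $x_0=0$ or $\pi$ so that the coupling is positive. The result is
\begin{align}
\nonumber
(\partial_t+v_1\partial_y)u_1+u_1\partial_xu_1+(\gamma_1-D_1\partial_x^2)u_1&=g_1\,{\rm Im}(pA_2e^{ix})\;,\\
\label{main}
(\partial_t-v_2\partial_y)u_2+u_2\partial_xu_2+(\gamma_2-D_2\partial_x^2)u_2&=g_2\,{\rm Im}(p^*A_1e^{ix})\;,
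\end{align}
with $u_1=0$ at $y=0$, $u_2=0$ at $y=L$, and
\begin{equation}
A_j(y,t)=\frac i\pi\int_0^{2\pi}u_je^{-ix}dx\;,\qquad g_j=\frac\Delta2\left|\frac{\beta_j}{\beta_{j'}}\right|\;.
\end{equation}
The pump in (\ref{ham}) corresponds to $p=1$. We have allowed for the replacement of $\sin\Omega t$ by ${\rm Im}(p^*e^{i\Omega t})$, where $p(y,t)$ is any continuous function with $|p|\le1$. This covers detuned, chirped and nonuniform pumps.

The averaging is that of weakly nonlinear acoustics, and Eqs.~(\ref{main}) are of the Majda--Rosales type \cite{Majda}. A single, spatially uniform equation of this kind has served as a numerical test problem \cite{Kaptanoglu}. Like the resonance approximation of Ref.~\cite{OL}, the averaging holds to leading order in $\Delta/\Omega$. It does not restrict the ratio of $\Delta$ to its threshold value. The statements proved below are exact properties of the averaged equations.

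The linear threshold of (\ref{main}) is the familiar one of a backward-wave oscillator \cite{Kroll}. Let $\alpha_\pm=\frac12(\kappa_2/v_2\pm\kappa_1/v_1)$. For $p=1$ the linearized equations have a positive stationary solution $A=E$, with $E_1\propto e^{\alpha_-y}\sin qy$ and $E_2\propto e^{\alpha_-y}\sin q(L-y)$, when $\Delta$ equals
\begin{equation}
\label{thresh}
\Delta_{th}=2\sqrt{v_1v_2(\alpha_+^2+q^2)}\;,\qquad q\cot qL=-\alpha_+\;,\qquad \frac\pi2<qL<\pi\;.
\end{equation}
For identical branches and $L\to\infty$ this reduces to the value $\Gamma(k)$ found in Ref.~\cite{OL}.

We will now demonstrate three properties of the nonlinear problem, for smooth initial data compatible with the boundary conditions. We denote the transit time by $T=L/\min v_j$.

(i) For $\Delta\le\Delta_{th}$ every solution decays, however large it is initially.

(ii) For $\Delta>\Delta_{th}$ and $p=1$ there is exactly one nonzero stationary solution $U_j(x,y)$ with real nonnegative amplitudes $A_j=S_j(y)$. It bounds every solution, for every $p$:
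\begin{equation}
\label{ceiling}
\limsup_{t\to\infty}|A_j|\le S_j(y)\;,\qquad
\limsup_{t\to\infty}\,\max_z\,[u_j(z+x)-u_j(z-x)]\le2U_j(x,y)
\end{equation}
for $0\le x\le\pi$.

(iii) Let $\Delta>\Delta_{th}$ and $p=1$. Suppose that during some interval of length $T$ all the values of $A_{1,2}$ lie in a sector of the complex plane, with vertex at zero and opening less than $\pi$, and that they do not all vanish at the end of the interval. Then $u_j\to U_j(x+\varphi,y)$ for some constant $\varphi$.

To prove these statements we follow a wave from the contact at which it enters. Along this characteristic it obeys the forced Burgers equation
\begin{equation}
\label{burgers}
u_s+uu_x+\gamma u-Du_{xx}={\rm Im}[a(s)e^{ix}]\;,\qquad u|_{s=0}=0\;,
\end{equation}
where $s$ is the elapsed time and the subscripts $s,x,z$ denote derivatives. We call the amplitude of its first harmonic $A(s)=R[a](s)$. By standard parabolic theory \cite{Henry} $u$ is smooth in $x$ and depends smoothly on the force. In particular $M=\max|u_x|$ is bounded for bounded $a$ and $s\le T$, and tends to zero with $\sup|a|$. We need three properties of the response $R$.

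The first is that a force of constant phase is the most effective. We use the two-point form of the maximum principle \cite{twopoint}. Let $w,m=\frac12[u(z+x)\mp u(z-x)]$ be the odd and even parts of $u$ about a point $z$. Eq.~(\ref{burgers}) gives
\begin{equation}
w_s+mw_z+ww_x+\gamma w-Dw_{xx}={\rm Re}(ae^{iz})\sin x\;,
\end{equation}
with $w=0$ at $x=0,\pi$. Let $\bar u(x,s)\ge0$ satisfy $\bar u_s+\bar u\bar u_x+\gamma\bar u-D\bar u_{xx}\ge|a|\sin x$ on $[0,\pi]$. The difference $d=w-\bar u$ is nonpositive initially and at both ends, and it obeys
\[
d_s+md_z+wd_x+(\gamma+\bar u_x)d-Dd_{xx}\le0\;.
\]
Since $z$ ranges over a circle, the maximum principle gives $w\le\bar u$. Moreover $\frac2\pi\int_0^\pi w\sin x\,dx={\rm Re}(Ae^{iz})$ for every $z$. We may take for $\bar u$ the solution of (\ref{burgers}) with any real force $\bar a(s)\ge|a(s)|$, which is odd in $x$ and nonnegative on $[0,\pi]$. We may also take $\bar u=2\sup|a|^{1/2}\sin(x/2)$. The two choices yield
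\begin{equation}
\label{mono}
|R[a]|\le R[\bar a]\;,\qquad |R[a]|\le\frac{16}{3\pi}\sup|a|^{1/2}\;.
\end{equation}

The second property is that the response is sublinear for every time dependence of a force $a\ge0$. In this case $u$ is odd and we work on $[0,\pi]$. The curvature $\chi=u_{xx}$ vanishes at the ends and satisfies $\chi_s+u\chi_x+(3u_x+\gamma)\chi-D\chi_{xx}=-a\sin x$, so $u$ is concave. Fix a final time $s_1$, and let $h$ solve the adjoint linearized equation $-h_s=Dh_{xx}+uh_x-\gamma h$ with $h(x,s_1)=\sin x$. It is odd, and positive on $(0,\pi)$. We introduce the Wronskians
\[
\xi=u_x\sin x-u\cos x\;,\qquad \zeta=h_x\sin x-h\cos x\;.
\]
Using $\xi_x=(u_{xx}+u)\sin x$ and its analog for $\zeta$, one finds that the force drops out:
\begin{align}
\nonumber
\xi_s&={\cal L}\xi-(u\xi)_x+u^2\sin x\;,\\
\label{wronsk}
-\zeta_s&={\cal L}\zeta+u\zeta_x+\frac{\xi}{\sin x}\,\zeta-\frac{h}{\sin x}\,(u-u_x\sin x\cos x)\;,
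\end{align}
where ${\cal L}=D(\partial_x^2-2\cot x\,\partial_x)-\kappa$. The last bracket is the value of the tangent to $u$ at $x$, taken at the point $x-\sin x\cos x\in[0,\pi]$. By concavity it is nonnegative. Both Wronskians vanish at $x=0,\pi$, and $\xi=0$ at $s=0$ while $\zeta=0$ at $s=s_1$. The coefficient $\xi/\sin x$ is bounded, and the singular term of ${\cal L}$ vanishes at an interior extremum. The maximum principle therefore gives $\xi\ge0\ge\zeta$.

Now scale the force by $\lambda$. The function $\epsilon=u-\partial_\lambda u|_{\lambda=1}$ vanishes initially and obeys $\epsilon_s+(u\epsilon)_x+\gamma\epsilon-D\epsilon_{xx}=uu_x$. We multiply this equation by $h$, integrate, and use $3\int huu_x\,dx=\int u(hu_x-uh_x)dx$. This gives
\begin{equation}
\label{sub}
R[a](s_1)-\partial_\lambda R[\lambda a](s_1)\Big|_{\lambda=1}
=\frac2{3\pi}\int_0^{s_1}\!ds\int_0^\pi\!dx\,\frac{u\,(h\xi-u\zeta)}{\sin x}\;.
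\end{equation}
The integrand is nonnegative. Unless $a\equiv0$ the integral is positive, because the source in (\ref{wronsk}) prevents $\xi$ from vanishing identically. Hence $R[\lambda a]/\lambda$ decreases strictly with $\lambda$, starting from the linear response $\int_0^se^{-\kappa(s-s')}a(s')ds'$.

The third property concerns the phase, and follows from a reflection argument in the spirit of the rotating plane method \cite{Weth}. For a complex quantity $A$ write $A^{(z)}={\rm Im}(Ae^{iz})$. The function $\psi=\int_0^xm\,dx'$ vanishes at $x=0,\pi$ and satisfies
\begin{equation}
\label{psi}
\psi_s+w\psi_x+\gamma\psi-D\psi_{xx}=a^{(z)}\sin x\;,\qquad A^{(z)}=\frac2\pi\int_0^\pi\psi\sin x\,dx\;.
\end{equation}
If $a^{(z)}\ge0$ at all earlier times then $\psi\ge0$. Projecting (\ref{psi}) on $\sin x$, and using $|(w\sin x)_x|\le3M\sin x$, we obtain in this case
\begin{equation}
\label{half}
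A^{(z)}\ge0\;,\qquad \partial_sA^{(z)}\ge a^{(z)}-(\kappa+3M)A^{(z)}\;.
\end{equation}
Thus a force confined to a half plane produces a response in the same half plane.

We can now construct the stationary state, using Krasnosel'skii's method for concave operators \cite{Kras}. Given a pair of nonnegative functions $B=(B_1(y),B_2(y))$, let $({\cal T}B)_j(y)$ be the response of branch $j$ on arrival at $y$, after it has traveled through the static force $g_jB_{j'}$. Stationary states with nonnegative amplitudes are the fixed points of ${\cal T}$. The linearization ${\cal K}$ of this map satisfies ${\cal K}E=(\Delta/\Delta_{th})E$. By (\ref{mono}) the map preserves order. By (\ref{sub}), wherever ${\cal T}B\ne0$,
\[
{\cal T}B<{\cal K}B\;,\qquad {\cal T}(\lambda B)>\lambda{\cal T}B\quad(0<\lambda<1)\;.
\]
Any constant $\bar B\ge(16/3\pi)^2\max g_j$ obeys ${\cal T}\bar B\le\bar B$. Its iterates decrease and have uniformly bounded slopes, so they converge uniformly to a fixed point. For $\Delta>\Delta_{th}$ and small $\eta$, Eq.~(\ref{half}) with $z=\pi/2$ gives ${\cal T}(\eta E)\ge e^{-3MT}{\cal K}(\eta E)\ge\eta E$. The iterates of $\eta E$ then increase to a nonzero fixed point.

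By (\ref{half}), each component of a nonzero fixed point is positive except at its entrance contact. There it has a nonzero slope, given by $v_1\partial_yB_1(0)=g_1B_2(0)$ or $-v_2\partial_yB_2(L)=g_2B_1(L)$. Let $B$ and $B'$ be two such fixed points, and let $\lambda>0$ be the largest number for which $B\ge\lambda B'$. If $\lambda<1$ then $B\ge{\cal T}(\lambda B')>\lambda B'$ away from the entrances. The relations just given extend the strict inequality to the magnitudes of the slopes at the entrances, so $\lambda$ could be increased. Hence $B\ge B'$, and by symmetry $B=B'$. We call this fixed point $S$. For $\Delta\le\Delta_{th}$ the same argument, applied to $E\ge{\cal K}E\ge\lambda{\cal K}B'>\lambda B'$, excludes a nonzero fixed point, and we put $S=0$.

Consider next an arbitrary solution with an arbitrary $p$. For $t\ge T$ every characteristic starts at a contact, so the second inequality in (\ref{mono}) bounds $|A_j|$ at all times by some constant $\bar B$. The first inequality then gives $|A|\le{\cal T}^n\bar B$ for $t\ge nT$, and ${\cal T}^n\bar B\to S$. One more application of $w\le\bar u$ bounds the waveform. This proves (i) and (ii).

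The proof of (iii) begins with the persistence of half planes. If $A^{(z)}_{1,2}\ge0$ during a time $T$, then $\psi_{1,2}\ge0$ throughout the bar at the end of that time. With $w_{1,2}$ regarded as given, Eqs.~(\ref{psi}) for the two branches form a linear system with positive coupling. Therefore $A^{(z)}\ge0$ at all later times, and in particular the sector is preserved. By (\ref{half}) strict positivity is kept along a characteristic and is passed to every characteristic that crosses it. Thus if $A^{(z)}$ is not identically zero at some moment, then from a time $3T$ later $A_j^{(z)}/E_j>0$ on the whole closed interval $[0,L]$.

We also need compactness. Each $A_j$ is Lipschitz continuous along its own characteristics. The forces on two neighboring characteristics are read at points joined by short characteristics of the other family, so they agree up to a small shift of argument and a small error. It follows that at late times $u_j$ and $A_j$ are uniformly Lipschitz in $y$ and $t$. So is $A_j/E_j$, since $A/s$ is the mean of $\partial_sA$ along a characteristic. Any sequence $t_n\to\infty$ therefore has a subsequence along which $A(y,t+t_n)/E$ converges, uniformly on bounded time intervals. The limits $\tilde A$ describe solutions defined for all real $t$, and form a compact set invariant under time shifts. We must show that they all equal $e^{i\varphi}S$ with a single $\varphi$.

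No limit can vanish. To see this, choose $z_0$ such that $A^{(z_0)}\ge c|A|$ in the sector, with $c>0$. Choose $\sigma>0$ such that replacing $\kappa_j$ by $\kappa_j+\sigma$ puts the bar at the threshold (\ref{thresh}). The adjoint of that linear problem is its mirror image with $g_1$ and $g_2$ exchanged, and so has a positive stationary solution $F_j(y)$. Eq.~(\ref{half}) gives
\begin{equation}
\label{persist}
\frac{dN}{dt}\ge[\sigma-3M(t)]N\;,\qquad N=\sum_j\int_0^LF_jA_j^{(z_0)}dy\;,
\end{equation}
where $M(t)$ is the maximum of $|\partial_xu_j|$ over the bar. Since $M$ is bounded, a small $N(t)$ implies that $N$ was small during the preceding time $T$. By Lipschitz continuity $|A|$ was then uniformly small. Hence $3M(t)<\sigma$ and $N$ is increasing. Consequently $N$ stays above a positive constant.

Every limit has the same constant phase. Let $z_1$ be the supremum of those $z\in[z_0,z_0+\pi]$ for which $A^{(z)}\ge0$ at all sufficiently late times. Then $z_0<z_1<z_0+\pi$ and $\tilde A^{(z_1)}\ge0$. If $\tilde A^{(z_1)}$ were not identically zero, $\tilde A^{(z_1)}/E$ would be strictly positive during some interval of length $T$. The same would hold for $A^{(z)}/E$ on a late interval, for some $z>z_1$. The inequality $A^{(z)}\ge0$ would then persist, contrary to the definition of $z_1$. Thus $\tilde A^{(z_1)}\equiv0$, and after one fixed shift of $x$ all the limits are real and nonnegative. Being nonzero at all times they satisfy $\tilde A/E>0$, and by compactness $\tilde A\ge\eta E$ for all $t$ with some small $\eta>0$. Eq.~(\ref{mono}) now gives $\tilde A\ge{\cal T}^n(\eta E)\to S$, while (\ref{ceiling}) gives $\tilde A\le S$. This completes the proof of (iii).

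The sector condition covers the situations of physical interest. By continuity it is met by any solution that starts close to $U_j$. Small disturbances of any of the harmonics, with any dependence on $y$, therefore leave behind only a shift of the pattern. The condition is also met by weak seeds. The linearized evolution is eventually compact and strictly positive, so by the Krein--Rutman theorem \cite{Kras} $e^{-\sigma t}A/E$ tends to a positive function multiplied by the complex number $\sum_j\int F_jA_j(y,0)dy$. Any initial state for which this number is nonzero enters a narrow sector, provided its overall amplitude is small enough.

Our next task is to evaluate the saturated wave. For a constant force the solution of (\ref{burgers}) increases with $s$ on $[0,\pi]$, toward a concave profile which obeys
\begin{equation}
\label{steady}
\tfrac12U^2=a(1-\cos x)-\gamma\int_0^xU\,dx'+D[U_x(x)-U_x(0)]\;.
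\end{equation}
Let $r(a)$ be its first harmonic. The ratio $r(a)/a$ decreases strictly from $1/\kappa$ to zero, since the contribution of the last unit of time to (\ref{sub}) stays positive as $s_1\to\infty$. For $\Delta^2>4\kappa_1\kappa_2$ the equations
\begin{equation}
\label{bulk}
A_1=r_1(g_1A_2)\;,\qquad A_2=r_2(g_2A_1)
\end{equation}
thus have one positive solution, which iteration reaches from any positive pair. This solution bounds $S$ from above. Also, $S$ is bounded from below by the stationary state of any shorter segment of the bar. Hence, once $\Delta$ exceeds the threshold for some finite length, repeated application of ${\cal T}$ shows that $S$ approaches the solution of (\ref{bulk}) far from the contacts of a long bar.

For $\gamma=0$, Eq.~(\ref{steady}) has the solution $U=-2D\,\partial_x\ln{\rm ce}_0(x/2,-a/D^2)$, where ${\rm ce}_0$ is the lowest Mathieu function. This profile and its inviscid limit are known from externally forced sound waves \cite{Chester}. Here the force is fixed self-consistently by (\ref{bulk}). For small $a$ and any $\gamma$ the second harmonic is $-A^2\sin2x/\Gamma(2k)$, and $a\simeq\kappa A+A^3/[2\Gamma(2k)]$. For identical branches the solution of (\ref{bulk}) therefore starts as $A^2\simeq\Gamma(2k)[\Delta-\Gamma(k)]$.

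At any pumping, (\ref{mono}) implies $S_j\le(16/3\pi)^2(g_j^2g_{j'})^{1/3}$. This bound is attained as $\Delta/\Delta_{th}\to\infty$. Indeed, when rates are measured in units of $\Delta$ this limit sends $L$ to infinity and $\gamma_j,D_j$ to zero. Since $u\ge0\ge u_{xx}$, lowering $\gamma$ or $D$ can only raise the response. We thus obtain a lower bound by taking $L\to\infty$ first, which leads to (\ref{bulk}). Concavity and $0\le U\le2\sqrt a\sin(x/2)$ bound $U_x$ at each $x<\pi$, so (\ref{steady}) gives $U\to2\sqrt a\sin(x/2)$ as $\gamma,D\to0$. The two bounds therefore meet. At any fixed point inside the bar the density waves become
\begin{equation}
\label{saw}
f_j\simeq\pm\frac{16}{3\pi}\,\frac{|\mu|}{|\beta_j^2\beta_{j'}|^{1/3}}\,\sin\frac x2\;,\qquad|x|<\pi\;,
\end{equation}
up to a shift of phase, with one shock in each period. The power delivered by the pump per unit length is ${\cal P}=\pi\hbar\Omega\Delta\,{\rm Re}(pA_1^*A_2)/(2\nu k^3|\beta_1\beta_2|)$. By (\ref{ceiling}), for every $p$ and every initial state,
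\begin{equation}
\label{power}
\limsup_{t\to\infty}{\cal P}\le\left(\frac8{3\pi}\right)^4\frac{2\pi\hbar\Omega}{\nu}\,\frac{|\mu|^3}{|\beta_1\beta_2|}\;.
\end{equation}
The constant cannot be improved, since the state (\ref{saw}) attains it.

So far the interaction has been screened. For the Coulomb interaction, with $kW\sim1$ and to leading order in $1/\ln(1/kl)$, where $l$ is the magnetic length, the only new effect is dispersion. It adds a term $\hat\delta u_x$ to the left side of (\ref{burgers}). The operator $\hat\delta$ multiplies the $n$th harmonic by a real number $\delta_n\propto\ln|n|$. The maximum principle is lost, but saturation can still be proved, for any real even sequence with $\delta_1=0$ and $\delta_n=O(|n|)$. Let angular brackets denote the average over $x$, let $\|u\|^2=2\langle u^2\rangle$, and let $\phi$ be the primitive of $u$ with zero mean. The equation reads $u_s+uu_x=J_x$, where $J=Du_x-\gamma\phi-\hat\delta u-{\rm Re}(ae^{ix})$. It implies
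\begin{gather}
\label{energy}
\tfrac12\partial_s\|u\|^2+\gamma\|u\|^2+D\|u_x\|^2\le|a|\,\|u\|\;,\\
\label{virial}
\partial_s\langle u^2\phi\rangle=\tfrac16\langle u^4\rangle+\tfrac12\langle u^2\rangle^2-\langle(u^2+2\phi u_x)J\rangle\;.
\end{gather}
Identities of the second kind have been used to bound solutions of the Kuramoto--Sivashinsky equation \cite{Otto}.

We write $C$ for constants independent of the force. One has $\max|\phi|\le C\|u\|$ and $\max|u|\le C\|u_x\|$. After the force term is integrated by parts, the last average in (\ref{virial}) is therefore at most $C\|u\|(\|u_x\|^2+|a|\,\|u\|)$ in magnitude. Along a characteristic let $X=\max\|u\|$, $I=\int\|u\|^4ds$ and $a_0=\sup|a|$. Since $s\le T$, integration of (\ref{energy}) and then of (\ref{virial}) gives
\[
X^2+\int\|u_x\|^2ds\le Ca_0I^{1/4}\;,\qquad I\le CX\big(X^2+a_0I^{1/4}\big)\le C\big(a_0I^{1/4}\big)^{3/2}\;.
\]
Hence $I\le Ca_0^{12/5}$ and
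\begin{equation}
\label{coulomb}
|R[a]|\le X\le Ca_0^{4/5}\;.
\end{equation}
As the exponent is less than one, every solution is bounded, and its limiting size has a bound independent of the initial state. Furthermore (\ref{energy}) gives $\partial_s\|u\|\le|a|-\kappa\|u\|$. Thus $|A|\le{\cal K}^n\bar B$ for $t\ge nT$, and every solution decays for $\Delta<\Delta_{th}$. We have not determined the saturated state in the unscreened case, and it need not be steady.

These results suggest several experimental tests. With or without screening, the oscillation cannot be maintained below the threshold at which it starts. When $\kappa_jL\ll v_j$ this threshold is set by escape to the contacts, $\Delta_{th}\simeq\pi\sqrt{v_1v_2}/L$, so it should stop following $\sigma_{xx}$ as the sample is cooled. In a gated bar far above threshold, a probe placed away from the contacts should detect lines at the frequencies $nkv_{1,2}$. According to (\ref{saw}) their amplitudes relative to the fundamental are $3n/(4n^2-1)$. The fundamental should grow linearly with the alternating current and the absorption as its cube, both independently of the damping. This regime requires $\Delta_{th}\ll\Delta\ll\Omega$. It also requires that the residual dispersion, cubic in the wave number up to a logarithm, be smaller than the quadratic damping for the harmonics $n\lesssim\Delta/D_j$ that form the shock. Finally, it would be interesting to vary the distance to the gate, and so find how much dispersion the steady wave can tolerate.

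\end{document}
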